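\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\lM}{\mathcal M_\theta}
\newcommand{\lU}{\mathcal U}
\newcommand{\lK}{\mathcal K}
\newcommand{\lO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Brane tilings, monotone paths and crepant resolutions}
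\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy showed that the moduli spaces attached to a geometrically
consistent brane tiling are crepant resolutions, that they are derived
equivalent to the quiver potential algebra, and that their fans can be read
off from perfect matchings. We give a short self-contained proof. It starts
from the fact that any two corners of a rhombus tiling are joined by a
monotone path, and it needs neither zig-zag paths nor the theorem of
Bridgeland, King and Reid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the main results of Mozgovoy's paper
\cite{Moz}. Let $A$ be the quiver potential algebra of a geometrically
consistent brane tiling, and let $\lM$ be the moduli space of
$\theta$-stable $A$-modules of dimension $(1,\dots,1)$, for a generic
$\theta$. The results say that $\lM$ is a crepant resolution of the spectrum
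of the center of $A$, and that the universal bundle induces a derived
equivalence between $\lM$ and $A$ (Theorem~\ref{thr:main}). Moreover, $\lM$
is toric, and its cones correspond to the stable unions of perfect matchings
(Theorem~\ref{thr:fan}).

The proof in \cite{Moz} combines five substantial theorems. Three concern
the algebra: the cancellation property \cite{HHV}, Broomhead's theorem on
paths avoiding a perfect matching \cite{Broom}, and the Calabi-Yau property
\cite{MR,Broom,Dav}. The fourth is the description of $\lM$ near its fixed
points by Ishii and Ueda \cite{IU1}. The fifth is Van den Bergh's extension
\cite{VdB} of the theorem of Bridgeland, King and Reid \cite{BKR}, which
depends on the intersection theorem of commutative algebra. Bocklandt
\cite{Bock} treats the first two in greater generality, using zig-zag paths.
Ishii and Ueda \cite{IU2} avoid \cite{BKR} by a long induction on the toric
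diagram, based on the special McKay correspondence. We use none of these
results.

Geometric consistency provides a tiling of the plane by rhombi, and any two
corners of such a tiling are joined by a path that is monotone in some
direction. This fact is known in discrete complex analysis
\cite{Ken,BMS,BG}; we prove it in a few lines. Our main observation is that
it immediately gives Broomhead's theorem, with a refinement: the perfect
matchings in question are indexed by a circle of directions, and those that
meet the path form an arc. Hence each graded piece of the standard complex
of a simple module is the chain complex of a polygon, a segment or the empty
set. This one computation yields cancellation, the center and the Calabi-Yau
property together.

To describe $\lM$ we propagate coordinates along chains of edges, as in
\cite{IU1,Moz}. Counting white and black nodes lets us do this at every
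point at once, so we need no reduction to fixed points and no discussion of
degenerate cases. For the derived equivalence we resolve the diagonal by the
complex that Ito and Nakajima \cite{IN} used for orbifolds. We replace the
intersection theorem by the remark that a determinant cannot vanish in
codimension two only, and we finish with the splitting argument of
\cite{Bri,BKR}.

Apart from King's construction of the moduli space \cite{King}, we rely only
on textbook facts. Our hypothesis is that of \cite{Moz}; we do not treat the
larger class of consistent tilings studied in \cite{Bock,IU2}.

Section~\ref{sec:prelim} fixes the notation and recalls the rhombus tiling
and the standard bimodule complex. In Section~\ref{sec:algebra} we determine
the algebra $A$. In Section~\ref{sec:moduli} we find the fan of $\lM$ and
prove the derived equivalence. Section~\ref{sec:example} illustrates the
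proof for orbifolds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brane tilings}
Let $G$ be a brane tiling: a finite bipartite graph that cuts an oriented
real $2$-torus $T$ into open discs. We call its vertices \emph{nodes}; they
are white or black. Let $Q=(Q_0,Q_1)$ be the dual quiver, oriented so that
white nodes lie to the right of arrows. We identify the arrows of $Q$ with
the edges of $G$, and the faces of $Q$ with the nodes of $G$.

An arrow $a:s(a)\to t(a)$ lies in one white face $F_a^+$ and one black face
$F_a^-$. Let $u_a^\pm:t(a)\to s(a)$ be the rest of the boundary of
$F_a^\pm$. The quiver potential algebra is
\[
A=\C Q/(u_a^+-u_a^-\mid a\in Q_1).
\]
Paths are composed from right to left, so $e_jAe_i$ is spanned by the paths
from $i$ to $j$. A \emph{perfect matching} is a subset of $Q_1$ containing
exactly one arrow of every face.

\subsection{Weights}\label{sec:weights}
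Let $\Lambda$ be the quotient of $\Z^{Q_1}$ obtained by identifying the
boundaries of all faces, and let $\omega\in\Lambda$ be their common class.
The weight $\wt(u)\in\Lambda$ of a path $u$ is the sum of its arrows. Define
$d:\Lambda\to\Z^{Q_0}$ by $d(a)=t(a)-s(a)$, and put
\[
M=\ker d,\qquad \Lambda_{ij}=d^{-1}(j-i).
\]
Then $M/\Z\omega=H_1(T,\Z)$, and $\Lambda_{ij}/\Z\omega$ is the set of
homology classes of curves from $i$ to $j$. Once a lift of $i$ to the
universal cover of $T$ is chosen, these classes correspond to the lifts of
$j$. For any spanning tree $\tau\subset Q_1$ we have
$\Lambda=M\oplus\Z^\tau$.

The indicator function of a perfect matching $D$ defines a homomorphism
$\chi_D:\Lambda\to\Z$ with $\chi_D(\omega)=1$. We write
$\bar\chi_D\in M^\vee$ for its restriction to $M$. If a perfect matching
exists, then $M\simeq\Z^3$ and $G$ has as many white nodes as black ones.

\subsection{Geometric consistency}
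\begin{dfn}
The tiling is \emph{geometrically consistent} if there are numbers
$R_a\in(0,1)$, $a\in Q_1$, such that $\sum_{a\in F}R_a=2$ for each face $F$
and $\sum_{a\ni i}(1-R_a)=2$ for each $i\in Q_0$. A loop at $i$ is counted
twice.
\end{dfn}

We assume this condition throughout, and recall its standard interpretation
(see \cite[Section 3.2]{Broom}). The torus is the union of the
quadrilaterals $s(a),F_a^+,t(a),F_a^-$. Make each of them a unit rhombus,
with angle $\pi R_a$ at the two nodes and $\pi(1-R_a)$ at the two vertices.
The angles at every corner add up to $2\pi$, so $T$ becomes flat. Its
universal cover is the Euclidean plane, tiled by rhombi, and the deck
transformations are translations. Each side of a rhombus joins a vertex to a
node. The boundary of a face $F$ goes once around the unit circle centered
at the node $F$, in steps smaller than $\pi$.

A \emph{direction} is a unit vector $\xi$. It defines the \emph{height}
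$\xi\cdot z$ of a point $z$ of the plane. We call $\xi$ \emph{regular} if it
is not orthogonal to any side; this excludes finitely many directions. For
$0<\psi'-\psi<2\pi$, the \emph{arc} $(\psi,\psi')$ is the set of regular
directions with argument between $\psi$ and $\psi'$.

For regular $\xi$, let $D_\xi$ be the set of arrows $a$ such that $s(a)$ is
the lowest corner of the rhombus of $a$ (cf.\ \cite[Section 7]{Bock}). If
$F$ is either face containing $a$, this means that $s(a)$ is lower than $F$
and $t(a)$ is higher than $F$. In other words, the step $a$ passes the point
where the oriented circle around $F$ has tangent $\xi$. Exactly one step
does so, and hence $D_\xi$ is a perfect matching. We write
$\chi_\xi=\chi_{D_\xi}$ and, for a path $u$,
\[
J(u)=\{\xi\text{ regular}\mid\chi_\xi(u)>0\}.
\]
If $u$ is a non-trivial proper part of the boundary of a face, then $J(u)$
is an arc, namely the arc of tangent directions along the corresponding part
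of the circle. In particular every arrow lies in a perfect matching. So the
sum of $\chi_D$ over all perfect matchings defines a grading of $A$ in which
arrows have positive degree.

\subsection{Calabi-Yau property}
We recall the standard complex of projective $A$-bimodules (see
\cite{Ginz,Bock})
\[
P:\qquad P_3\xrightarrow{\delta_3}P_2\xrightarrow{\delta_2}
P_1\xrightarrow{\delta_1}P_0 .
\]
The terms $P_0$ and $P_3$ are sums of $Ae_i\otimes e_iA$, $i\in Q_0$, with
generators $[i]$ and $[i^*]$. The term $P_1$ is the sum of
$Ae_{t(a)}\otimes e_{s(a)}A$, $a\in Q_1$, with generators $[a]$, and $P_2$
is the sum of $Ae_{s(a)}\otimes e_{t(a)}A$, with generators $[a^*]$. The
differentials are
\begin{gather*}
\delta_1[a]=a[s(a)]-[t(a)]a,\qquad
\delta_3[i^*]=\sum_{t(b)=i}b[b^*]-\sum_{s(a)=i}[a^*]a,\\
\delta_2[b^*]=\sum_{u_b^+=vaw}v[a]w-\sum_{u_b^-=vaw}v[a]w .
\end{gather*}
They preserve weights if $[i],[a],[b^*],[i^*]$ are given the weights
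$0,a,\omega-b,\omega$. The map $\delta_3$ is dual to $\delta_1$ up to sign,
and $\delta_2$ is self-dual because $u_b^\pm=vaw$ is equivalent to
$u_a^\pm=wbv$. Thus $\Hom_{A^e}(P,A\otimes A)\simeq P[-3]$, where
$A^e=A\otimes A^{\rm op}$.

\begin{lmm}\label{lmm:duality}
Assume that the multiplication $P_0\to A$ makes $P$ a resolution of $A$. Let
$E,E'$ be bounded complexes of $A$-modules, where $E$ has finite-dimensional
cohomology. Then
\[
H_p(E^*\otimes_AP\otimes_AE')\simeq\Ext_A^{3-p}(E,E'),\qquad
\Ext_A^{3-p}(E,E')^*\simeq\Ext_A^p(E',E).
\]
The same duality holds for right modules.
\end{lmm}
\begin{proof}
By self-duality,
\[
\RHom_A(E,E')\simeq\Hom_{A^e}(P,E'\otimes E^*)\simeq
(E^*\otimes_AP\otimes_AE')[-3].
\]
The linear dual of $E^*\otimes_AP\otimes_AE'=E^*\otimes^L_AE'$ is
$\RHom_A(E',E)$.
\end{proof}

\section{The quiver potential algebra}\label{sec:algebra}

The next lemma is known; see \cite[Appendix A]{BG}, and \cite{ACM} for
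related results on monotone paths among convex sets.

\begin{lmm}\label{lmm:monotone}
Let $p\ne q$ be corners of the rhombus tiling of the plane. Then, for some
regular direction, there is a path of sides from $p$ to $q$ along which the
height strictly increases.
\end{lmm}
\begin{proof}
For any direction $\xi$, regular or not, call a two-way infinite path of
sides a \emph{$\xi$-line} if the height strictly increases along it. All
angles are less than $\pi$, so every corner has a higher and a lower
neighbor, and therefore lies on a $\xi$-line. The sides have finitely many
directions. Hence a $\xi$-line attains every height once, and it is also a
$\xi'$-line for all $\xi'$ near $\xi$. It is enough to find a $\xi$-line
through $p$ and $q$, since we can then perturb $\xi$ and change its sign if
necessary.

Suppose there is none, for any $\xi$. Then $q$ lies on the same side, left
or right, of all $\xi$-lines through $p$. Otherwise $q$ would lie between
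two of them. These two meet at $p$, so a $\xi$-line followed from $q$ to the
height of $p$ would run into one of them at a corner. Switching lines there
would give a $\xi$-line through $p$ and $q$.

The side of $q$ is thus a function of $\xi$. It is locally constant, hence
constant on the circle. But reversing a $\xi$-line gives a $(-\xi)$-line
with $q$ on the opposite side, a contradiction.
\end{proof}

The following corollary refines \cite[Prop.~6.2]{Broom}.

\begin{crl}\label{crl:arc}
Every $\lambda\in\Lambda_{ij}$ has the form $\wt(v)+c\omega$, where
$c=\min_\xi\chi_\xi(\lambda)$ and $v:i\to j$ is a path such that either $v$
is trivial or $J(v)$ is an arc.
\end{crl}
\begin{proof}
Let $p,q$ be lifts of $i,j$ that correspond to $\lambda$ modulo $\omega$. If
$p=q$, let $v$ be trivial. Otherwise Lemma~\ref{lmm:monotone} gives a
regular $\xi$ and a sequence of adjacent vertices and nodes
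\[
p=p_0,\ F_1,\ p_1,\ \dots,\ F_m,\ p_m=q
\]
of increasing height. Let $v_l$ be the part of the oriented boundary of
$F_l$ from $p_{l-1}$ to $p_l$. It starts below $F_l$, ends above $F_l$ and
makes less than a full turn. So it contains the arrow that crosses the
height of $F_l$ upwards, and not the one that crosses it downwards. This
says that the arc $J(v_l)$ contains $\xi$ and does not contain $-\xi$. For
$v=v_m\cdots v_1$, the union $J(v)=\bigcup_lJ(v_l)$ is therefore an arc.

In both cases $\lambda=\wt(v)+c\omega$ for some $c\in\Z$, and
$\min_\xi\chi_\xi(v)=0$ determines $c$.
\end{proof}

Write $\lambda\ge0$ if $\chi_\xi(\lambda)\ge0$ for all regular $\xi$, and
let $\Lambda_{ij}^+\subset\Lambda_{ij}$ and $M^+\subset M$ be the sets of
such elements. Let $B$ be the algebra of $Q_0\times Q_0$ matrices over
$\C[\Lambda]$ whose $(j,i)$ entry is a combination of monomials $e^\lambda$
with $\lambda\in\Lambda_{ij}^+$. Taking weights of paths defines a
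homomorphism $A\to B$. It is surjective by Corollary~\ref{crl:arc}.

\begin{prp}\label{prp:algebra}
The map $A\to B$ is an isomorphism, and $P$ is a resolution of $A$.
\end{prp}
\begin{proof}
Let $S_i$ be the one-dimensional module at the vertex $i$ on which all
arrows vanish. We first show that $B\otimes_AP\otimes_AS_i$, that is,
\begin{equation}\label{eq:simple}
Be_i\longrightarrow\bigoplus_{t(b)=i}Be_{s(b)}\longrightarrow
\bigoplus_{s(a)=i}Be_{t(a)}\longrightarrow Be_i,
\end{equation}
is a resolution of $S_i$.

List the arrows at $i$ anticlockwise as $a_1,b_1,\dots,a_n,b_n$, with $a_r$
outgoing, $b_r$ incoming and indices taken modulo $n$. View the $a_r$ as the
vertices of an $n$-gon, $b_r$ as the edge joining $a_r$ and $a_{r+1}$, and
$[i^*]$ as the $2$-cell. Multiply \eqref{eq:simple} by $e_j$ and take the
part of weight $\lambda\in\Lambda_{ij}^+$. It has one basis vector for each
of the generators $[i^*],[b_r^*],[a_r],[i]$ whose weight $\mu$ satisfies
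$\lambda-\mu\ge0$. The two paths $u_{b_r}^\pm$ begin with $a_r$ and
$a_{r+1}$, and the faces around $i$ alternate in color. So this part is the
augmented chain complex of a subcomplex $\Pi$ of the $n$-gon.

Write $\lambda=\wt(v)+c\omega$ as in Corollary~\ref{crl:arc}. If $c\ge1$,
then $\Pi$ is the whole $n$-gon. If $c=0$ and $v$ is trivial, then $\Pi$ is
empty, and this contributes $S_i$. In the remaining case $c=0$ and $J(v)$ is
an arc $(\psi,\psi')$. Then the $2$-cell is absent, $a_r$ is present exactly
when $J(a_r)\subset J(v)$, and $b_r$ is present exactly when
$J(u_{b_r}^\pm)\subset J(v)$.

Let $\dots<\phi_1<\phi_2<\cdots$ be the arguments of the sides leaving $i$,
with $\phi_{l+2n}=\phi_l+2\pi$, numbered so that $a_r$ lies between
$\phi_{2r-1}$ and $\phi_{2r}$. We have $a_r\in D_\xi$ when both sides next
to $a_r$ point upwards, and $b_r\notin D_\xi$ when at least one side next to
$b_r$ does. Hence
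\[
J(a_r)=\Bigl(\phi_{2r}-\frac\pi2,\ \phi_{2r-1}+\frac\pi2\Bigr),\qquad
J(u_{b_r}^\pm)=\Bigl(\phi_{2r}-\frac\pi2,\ \phi_{2r+1}+\frac\pi2\Bigr).
\]
Let $r_0$ be the least integer $r$ with $\psi\le\phi_{2r}-\pi/2$, and $r_1$
the greatest with $\phi_{2r-1}+\pi/2\le\psi'$. Then $\Pi$ consists of the
vertices $a_r$, $r_0\le r\le r_1$, and the edges $b_r$, $r_0\le r<r_1$.
These vertices are distinct because $\psi'-\psi<2\pi$, and the first arrow
of $v$ is among them. So $\Pi$ is a segment, possibly a single point, and
its augmented chain complex is exact. Thus \eqref{eq:simple} resolves $S_i$.

Suppose that $A\to B$ has a kernel. Take a nonzero homogeneous element $z$
of least degree in it, lying in some $Ae_i$. Its degree is positive, so
$z=\delta_1(y)$ with $y\in P_1\otimes_AS_i$. In this degree the maps
$P_p\otimes_AS_i\to B\otimes_AP_p\otimes_AS_i$, $p=1,2$, are bijective,
because the generators have positive degree. The image of $y$ in
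\eqref{eq:simple} is a cycle, hence a boundary. So $y$ is a boundary and
$z=0$. This proves that $A=B$.

Finally, $P\to A$ is a bounded complex of non-negatively graded projective
right $A$-modules that becomes exact after tensoring with each $S_i$. It is
exact by the graded Nakayama lemma.
\end{proof}

\begin{crl}\label{crl:center}
The center $Z$ of $A$ is $\C[M^+]$. The algebra $A$ is a finitely generated
$Z$-module, and it is noetherian of finite global dimension.
\end{crl}
\begin{proof}
A central matrix commutes with all $e_i$, so it is diagonal. It commutes
with all arrows, so it is scalar. Thus $Z=\C[M^+]$, the coordinate ring of
the normal toric variety whose cone is generated by the finitely many
$\bar\chi_{D_\xi}$. Multiplication by a path from $j$ to $i$ embeds
$e_jAe_i$ in $e_iAe_i\simeq Z$, so $A$ is finite over the noetherian ring
$Z$. The resolution $P$ bounds the global dimension by $3$.
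\end{proof}

\section{Crepant resolutions}\label{sec:moduli}

The representations of $A$ of dimension $(1,\dots,1)$ form the closed
subscheme $\Rep\subset\C^{Q_1}$ with equations
\begin{equation}\label{eq:rel}
\prod_{b\in F_a^+\setminus a}x_b=\prod_{b\in F_a^-\setminus a}x_b,
\qquad a\in Q_1.
\end{equation}
They imply that the product of the coordinates at a node is the same for all
nodes; we denote it by $\omega(x)$. The \emph{cosupport} of $x$ is the set
of arrows $a$ with $x_a=0$.

Fix $\theta\in\Z^{Q_0}$ and put $\theta(S)=\sum_{i\in S}\theta_i$. We assume
that $\theta(Q_0)=0$ and that $\theta$ is \emph{generic}: $\theta(S)\ne0$
for $\emptyset\ne S\subsetneq Q_0$. A set $I\subset Q_1$ is \emph{stable} if
$\theta(S)>0$ whenever $\emptyset\ne S\subsetneq Q_0$ and all arrows leaving
$S$ belong to $I$. A representation is stable if its cosupport is. Subsets
of a stable set $I$ are stable, and the quiver $Q\setminus I$ is connected.

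By King \cite{King}, the quotient $\lM$ of the stable locus of $\Rep$ by
$(\C^*)^{Q_0}$ is a fine moduli space, and it is projective over the
spectrum of the ring of invariant functions on $\Rep$. It carries a
universal representation $\lU=\bigoplus_{i\in Q_0}L_i$, where the $L_i$ are
line bundles.

\subsection{The fan}
Let $I$ be the cosupport of a stable representation. Let $U_I\subset\lM$ be
the open set where all arrows outside $I$ are nonzero. Choose a spanning
tree $\tau\subset Q_1\setminus I$ and normalize its coordinates to $1$. This
identifies $U_I$ with the scheme of solutions of \eqref{eq:rel} that equal
$1$ on $\tau$ and are invertible outside $I$. The solutions that are
invertible everywhere are the characters of $\Lambda/\Z^\tau\simeq M$. They
form the torus $T_M=\Hom(M,\C^*)=U_\emptyset$, which acts on $\lM$ by
multiplying coordinates.

\begin{lmm}\label{lmm:shape}
Assume that $I\ne\emptyset$, and regard $I$ as a subgraph of $G$. Then $I$
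covers all nodes. It consists of isolated edges and one further component,
formed by $k\in\{1,2,3\}$ chains that join a white node $F^+$ to a black
node $F^-$ and are otherwise disjoint.
\end{lmm}
\begin{proof}
Let $x$ have cosupport $I$. Then $\omega(x)=0$, so $I$ covers all nodes. By
\eqref{eq:rel}, if one end of an edge of $I$ has valence $1$ in $I$, so does
the other. Hence each component is a single edge or has all valences at
least $2$. If all components are single edges, we take one of them as the
chain, with $k=1$.

The map $H_1(I,\F_2)\to H_1(T,\F_2)=\F_2^2$ is injective. Indeed, an element
of its kernel consists of all arrows between some $S\subset Q_0$ and its
complement, while $Q\setminus I$ is connected. Two disjoint cycles have
intersection number zero, so their classes in $\F_2^2$ are linearly
dependent. Therefore $I$ does not contain two disjoint cycles, and only one
component $K$ can be larger than an edge.

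The colors are balanced in $G$ and in every isolated edge, so $K$ has $m$
white and $m$ black nodes for some $m$. Its first Betti number is at most
$2$, so it has at most $2m+1$ edges. This number of edges is the sum of the
valences of the $m$ nodes of either color. So either $K$ is a cycle, which
we cut into $k=2$ chains, or it has one white and one black trivalent node
and all other nodes are bivalent. In the latter case the absence of disjoint
cycles forces $k=3$ chains between the two trivalent nodes.
\end{proof}

Let $a_1,\dots,a_k$ be the first edges of the chains, counted from $F^+$.
All chains have odd length. Hence there is a unique perfect matching
$D_r\subset I$ containing $a_r$: it consists of the odd edges of the $r$-th
chain, the even edges of the other chains, and the isolated edges. So
$D_1,\dots,D_k$ are all the perfect matchings in $I$, and their union is
$I$.

The one-parameter subgroup $\bar\chi_{D_r}$ of $T_M$ is
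$z\mapsto(z^{\chi_{D_r}(a)})_{a\in Q_1}$. Since $a_s\in D_r$ only for $s=r$,
these subgroups split off:
\[
T_M=(\C^*)^k\times T',\qquad
T'=\{g\in T_M\mid g_{a_1}=\dots=g_{a_k}=1\}.
\]
For $k=3$ the next statement is contained in \cite[Lemma 4.5]{IU1}.

\begin{prp}\label{prp:chart}
This splitting extends to an isomorphism of schemes
\[
\C^k\times T'\to U_I,\qquad
(z,g)\mapsto\Bigl(g_a\prod_{r=1}^kz_r^{\chi_{D_r}(a)}\Bigr)_{a\in Q_1}.
\]
\end{prp}
\begin{proof}
The map satisfies \eqref{eq:rel} because it does so on the dense torus. We
show that it is bijective on points with values in any commutative
$\C$-algebra.

First, a point $y\in U_I$ is determined by $y_{a_1},\dots,y_{a_k}$ and its
coordinates outside $I$, which are units. These data give $\omega(y)$,
computed at $F^+$, and hence the coordinates of the isolated edges. Along a
chain, equation \eqref{eq:rel} for one edge expresses the coordinate of the
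next edge through coordinates already known.

Second, there is $g\in T'$ that agrees with $y$ outside $I$. Put $g_a=y_a$
for $a\notin I$ and $g_{a_r}=1$, and let $c$ be the resulting product at
$F^+$. Going along each chain, choose units $g_a$ so that the product at
each inner node is $c$. For an isolated edge $a$, one choice of $g_a$ makes
the product $c$ at both ends, by equation \eqref{eq:rel} for $y$. Now the
product is $c$ at all nodes other than $F^-$. It is $c$ at $F^-$ too,
because $\prod_ag_a$ can be computed from the white nodes or from the
equally many black ones.

By the first step $g$ is unique, and $y$ is the image of
$((y_{a_r})_r,g)$. Any preimage of $y$ must have this form.
\end{proof}

\begin{thr}[{\cite[Section 4]{Moz}}]\label{thr:fan}
The scheme $\lM$ is a smooth toric threefold with torus $T_M$. Taking
cosupports gives a bijection between its orbits and the stable sets
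$I\subset Q_1$ that are unions of perfect matchings. Such a set contains
$k\le3$ perfect matchings $D_1,\dots,D_k$. Its orbit has dimension $3-k$,
and the corresponding cone is generated by
$\bar\chi_{D_1},\dots,\bar\chi_{D_k}$. More precisely,
\begin{enumerate}
\item $k=0$ if and only if $I$ is empty;
\item $k=1$ if and only if $I$ is a perfect matching;
\item $k=2$ if and only if $I$ consists of isolated edges and a cycle;
\item $k=3$ if and only if $I$ consists of isolated edges and three chains
joining a white node to a black node.
\end{enumerate}
\end{thr}
\begin{proof}
The separated scheme $\lM$ is covered by the invariant open sets $U_I$. By
Proposition~\ref{prp:chart}, $U_I$ is the smooth affine toric variety of the
cone generated by the $\bar\chi_{D_r}$. The cosupport of $(z,g)\in U_I$ is
the union of the $D_r$ with $z_r=0$. So the points with cosupport $I$ form
the closed orbit $z=0$ of $U_I$. Conversely, if $I$ is a stable union of
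perfect matchings $D$, then $x_a=\prod_D(1-\chi_D(a))$ is a solution of
\eqref{eq:rel} with cosupport $I$. The list is Lemma~\ref{lmm:shape}.
\end{proof}

\subsection{The derived equivalence}
The center $Z=\C[M^+]$ acts on each $L_i$ by regular functions, and over
$T_M$ the element $e^m$ acts by the character $m$. This defines a toric
morphism
\[
f:\lM\to\Spec Z.
\]
On both varieties $T_M$ is the locus $e^\omega\ne0$, so $f$ is an
isomorphism over $T_M$. More generally, $e^\lambda\in e_jAe_i$ acts over
$T_M$ by the image of $\lambda$ in $\Lambda/\Z^\tau\simeq M$. Different
$\lambda\in\Lambda_{ij}$ have different images, so $A$ acts faithfully on
$\lU$.

Define a complex of vector bundles on $\lM\times\lM$ by
\[
\lK=p_1^*\lU^*\otimes_AP\otimes_Ap_2^*\lU.
\]
Explicitly, each summand $Ae_j\otimes e_iA$ of $P$ is replaced by
$L_j^*\boxtimes L_i$. Evaluation on the diagonal $\Delta$ gives a map
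$\lK\to\lO_\Delta$.

\begin{prp}\label{prp:diagonal}
The complex $\lK$ is a resolution of $\lO_\Delta$.
\end{prp}
\begin{proof}
By Proposition~\ref{prp:algebra} and Lemma~\ref{lmm:duality}, the fiber of
$\lK$ at $(x,y)$ has homology
\[
H_p\simeq\Ext_A^{3-p}(x,y)\simeq\Ext_A^p(y,x)^*.
\]
There are no nonzero maps between distinct stable representations, so
$H_0=H_3=0$ if $x\ne y$. Away from $\Delta$, the complex $\lK$ is therefore
quasi-isomorphic to a map
\[
\coker\delta_3\to\ker\delta_1
\]
between vector bundles of the same rank $\#Q_1-\#Q_0$. If $f(x)\ne f(y)$,
some central element acts by $0$ on $x$ and by $1$ on $y$, so all the groups
$\Ext_A^p(x,y)$ vanish. Hence the determinant of our map can vanish only
where both $x$ and $y$ lie outside $T_M$. This locus has codimension $2$,
while a nonempty zero locus of a section of a line bundle has codimension at
most $1$. So $\lK$ is exact away from $\Delta$.

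Suppose that the homology sheaf $\mathcal H_p(\lK)$ is nonzero for some
$p>0$, and take the largest such $p$. Localize at a generic point of its
support. This point lies in $\Delta$, so its local ring is regular of
dimension at least $3$. The module $\coker\delta_{p+1}$, where $\delta_4=0$,
has projective dimension at most $3-p\le2$. It has depth $0$, since it
contains the nonzero finite length module $\mathcal H_p(\lK)$. This
contradicts the Auslander-Buchsbaum formula.

Finally, on $U_I\times U_I$ the sheaf $\mathcal H_0(\lK)$ has generators
$[i]$ and relations $x_a[s(a)]=y_a[t(a)]$. The relations with $a\in\tau$
identify all generators, and the others then give the equations $x_a=y_a$ of
$\Delta$.
\end{proof}

We write $\md A^{\rm op}$ for the category of finitely generated right
$A$-modules.

\begin{thr}[{\cite[Theorem 4.5]{Moz}}]\label{thr:main}
For a geometrically consistent brane tiling and a generic $\theta$, the
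morphism $f:\lM\to\Spec Z$ is a projective crepant resolution of a normal
Gorenstein variety. The functors
\begin{align*}
\Phi&:D^b(\coh\lM)\to D^b(\md A^{\rm op}),&
\mathcal F&\mapsto R\Gamma(\mathcal F\otimes\lU^*),\\
\Psi&:D^b(\md A^{\rm op})\to D^b(\coh\lM),&
N&\mapsto N\otimes_A^L\lU
\end{align*}
are mutually inverse equivalences.
\end{thr}
\begin{proof}
The variety $\lM$ is smooth by Theorem~\ref{thr:fan}, and $f$ is birational.
The invariant functions on $\Rep$ are generated by the monomials of oriented
cycles, whose weights lie in $M^+$. So King's projective morphism factors
through $f$, and $f$ is projective. All rays of both fans are generated by
vectors $\bar\chi_D$, and $\chi_D(\omega)=1$. Hence $e^\omega$ has a simple
zero along each toric divisor of either variety, where the invariant volume
form of $T_M$ has a simple pole. Their product trivializes both canonical
sheaves. As normal toric varieties are Cohen-Macaulay, $Z$ is Gorenstein and
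$f$ is crepant.

The functors are well defined by Corollary~\ref{crl:center} and the
properness of $f$, and $\Psi$ is left adjoint to $\Phi$. Computing $\Psi$
with the resolution $P$, we get
\[
\Psi\Phi(\mathcal F)=R\Gamma(\mathcal F\otimes\lU^*)\otimes_AP\otimes_A\lU
=Rp_{2*}(p_1^*\mathcal F\otimes\lK),
\]
and the counit $\Psi\Phi\to\mathrm{id}$ is induced by $\lK\to\lO_\Delta$. It
is an isomorphism by Proposition~\ref{prp:diagonal}.

Every object of $D^b(\md A^{\rm op})$ is a perfect complex, so it remains to
show that the unit is an isomorphism on $A$. Put $N=\Phi\Psi(A)$ and
complete the unit to a triangle
\[
C\to A\to N\to C[1].
\]
Since the counit is invertible, $\Psi(C)=0$. Let $\mathfrak m\subset Z$ be a
maximal ideal and let $K_{\mathfrak m}$ be the Koszul complex on a finite
set of its generators. The complex $C'=C\otimes_ZK_{\mathfrak m}$ has
finite-dimensional cohomology. It is obtained from $C$ by taking cones, so
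$\Psi(C')=0$. Adjunction gives $\RHom_A(C',N)=0$, and then
Lemma~\ref{lmm:duality} gives
\[
0=\RHom_A(N,C')=\RHom_A(N,C)\otimes_ZK_{\mathfrak m}.
\]
This holds for all $\mathfrak m$, and $\RHom_A(N,C)$ has bounded, finitely
generated cohomology over $Z$. Nakayama's lemma, applied to the top
cohomology, shows that $\RHom_A(N,C)=0$. So the triangle splits, and
$C\simeq\varepsilon A$ for an idempotent $\varepsilon\in A$. Now
$\varepsilon\lU=\Psi(C)=0$. As $A$ acts faithfully on $\lU$, we conclude
that $C=0$.
\end{proof}

The last statement is the starting point for the derived equivalence in
\cite{Moz}. Here it is a consequence.

\begin{crl}
The algebra $A$ is a non-commutative crepant resolution of $Z$
\cite[Section 4]{VdB}: it has finite global dimension, it is a maximal
Cohen-Macaulay $Z$-module, and it is the endomorphism algebra of the
reflexive $Z$-module $Ae_i$, for any $i\in Q_0$.
\end{crl}
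\begin{proof}
The global dimension is finite by Corollary~\ref{crl:center}. By the
theorem, $e_jAe_i=R\Gamma(L_j\otimes L_i^*)$. Grothendieck duality for the
crepant morphism $f$ gives $\RHom_Z(e_jAe_i,Z)\simeq e_iAe_j$, which lies in
degree zero. So each $e_jAe_i$ is maximal Cohen-Macaulay, and in particular
reflexive. As $Z$ is normal, $f$ is an isomorphism outside a subset of
$\Spec Z$ of codimension at least $2$. The map of reflexive modules
$A\to\End_Z(Ae_i)$ is an isomorphism outside this subset, and hence
everywhere.
\end{proof}

\section{An orbifold example}\label{sec:example}

The McKay quiver of a finite abelian group $\Gamma\subset\mathrm{SL}_3(\C)$
comes from a tiling by hexagons, with $R_a=2/3$ and
$A=\C[x,y,z]\rtimes\Gamma$ (see \cite[Section 5]{Moz}). There are three
matchings $D_\xi$, one for each variable. The polygon in the proof of
Proposition~\ref{prp:algebra} is a triangle, and \eqref{eq:simple} is a
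Koszul complex. Theorem~\ref{thr:main} becomes the derived McKay
correspondence for $\Gamma$.

Take the action $\frac16(1,2,3)$ considered in \cite{Moz}, and write $ij$
for the arrow from $i$ to $j$, where $i,j\in\Z/6$. Let $I$ consist of the
isolated edges $12$, $50$ and the chains
\[
(01),\qquad(13,34,40),\qquad(30,23,52,45,14),
\]
which join the faces $\{01,13,30\}$ and $\{01,14,40\}$. Every vertex can be
reached from $0$ in $Q\setminus I$, so $I$ is stable when $\theta_i>0$ for
$i\ne0$. The chart $\C^3\simeq U_I$ of Proposition~\ref{prp:chart} is
\begin{gather*}
x_{01}=z_1,\qquad x_{13}=x_{40}=z_2,\qquad x_{30}=x_{52}=x_{14}=z_3,\\
x_{34}=z_1z_3,\qquad x_{23}=x_{45}=z_1z_2,\qquad x_{12}=x_{50}=z_1z_2z_3,
\end{gather*}
with all other coordinates equal to $1$. The matching $D_r$ consists of the
arrows whose coordinate is divisible by $z_r$. In the coordinates of
\cite{Moz}, the cone of $U_I$ is generated by $(1,0,0)$, $\frac16(4,2,0)$
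and $\frac16(3,0,3)$.

\end{document}
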